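\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extension of multipliers from arbitrary sets]{Extension of pointwise multipliers of Triebel--Lizorkin and Besov spaces\\ from arbitrary sets}
\author{Claude}
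\date{Autonomous unpublished manuscript}

\keywords{Pointwise multipliers, traces, extension problems, Sobolev spaces, Besov spaces, Triebel--Lizorkin spaces}
\subjclass[2020]{46E35, 42B25, 47A20}

\begin{abstract}
For $p,q\in(1,\infty)$ and $\alpha>0$, we prove that every pointwise multiplier of the trace of the Triebel--Lizorkin space $F^{p,q}_\alpha(\R^d)$ on an arbitrary set is the trace of a pointwise multiplier of $F^{p,q}_\alpha(\R^d)$, with a bound independent of the set. This covers the Sobolev spaces of all positive orders. For the Besov spaces $B^{p,q}_\alpha(\R^d)$ with $q\neq p$, we show that the same statement is true if $\alpha>d/p$ and false if $\alpha<d/p$.
\end{abstract}
\maketitle

\section{Introduction}

Given a space of functions on $\R^d$ and a set $E\subseteq\R^d$, one may ask whether taking traces on $E$ commutes with taking pointwise multipliers. The trace of a multiplier always multiplies the trace space, and the problem is to decide whether every multiplier of the trace space arises in this way. For Sobolev spaces its study goes back to Maz'ya and Shaposhnikova~\cite{MS79}, who gave a positive answer for linear subspaces and for Lipschitz domains; see~\cite[Chapters 8 and 9]{MS}, and also~\cite{Sh}. Their proofs use explicit extension operators adapted to the geometry of $E$. If the smoothness exceeds $d/p$ the spaces are algebras, and the problem is elementary both for Sobolev spaces, by a theorem of Strichartz~\cite{Str}, and for Besov spaces on bounded sets, cf.~\cite{NS}. Below this threshold we know of no solution for general sets, nor even for uniform domains or Ahlfors regular fractals.

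The same problem is classical in operator theory. For a reproducing kernel Hilbert space, the possibility of extending multipliers from finite sets without increasing their norm is the Pick property, which Agler~\cite{Ag} established for the Sobolev space $W^{1,2}([0,1])$. Its counterpart for quotients by invariant subspaces is commutant lifting, which originates in the work of Sarason~\cite{Sa} on the Hardy space.

\smallskip

Our purpose is to solve the extension problem, with no assumption on $E$, for the Triebel--Lizorkin spaces $F^{p,q}_\alpha$ with $1<p,q<\infty$ and $\alpha>0$. We show in Theorem~\ref{teoF} that multipliers always extend, with a constant which does not depend on $E$. The theorem holds more generally for multipliers from $F^{p,q}_\alpha$ to $F^{p,q}_\beta$, $0<\beta\leq\alpha$, and for the quotient by any closed subspace which is stable under multiplication by test functions. Besov spaces with $q\neq p$ behave differently. Multipliers of $B^{p,q}_\alpha$ extend from every set if $\alpha>d/p$ (Theorem~\ref{teoB}), while if $\alpha<d/p$ there is an open set from which they do not (Theorem~\ref{teoC}).

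The positive results are obtained in two steps. We first construct an extension which satisfies the multiplier estimate against one prescribed positive function, and then use a minimax theorem to find one which satisfies it against all of them. Several ingredients come from earlier work. Majorization by sums of positive bumps is due to Netrusov, see~\cite[Chapter 10]{AH}; the iteration in Proposition~\ref{propone} is of the kind introduced by Rubio de Francia~\cite{RdF}; and minimax arguments were used to pass from weighted to uniform estimates in corona problems by Amar~\cite{Am} and by Trent and Wick~\cite{TW}. The extension we obtain need not depend linearly on the datum, and for Besov spaces with $q\ne p$ we do not decide the case $\alpha=d/p$.

\smallskip

Section~\ref{sec:prel} fixes the notation and reduces the problem to a lifting property. We prove this property for Triebel--Lizorkin spaces in Section~\ref{sec:F}, and for Besov spaces with $\alpha>d/p$ in Section~\ref{sec:B}. Section~\ref{sec:C} contains the counterexample.

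\section{Setting and preliminaries}\label{sec:prel}

Throughout the paper $p,q\in(1,\infty)$ and $0<\beta\leq\alpha$. We put $\delta=\alpha-\beta$ and let $K$ be the least integer larger than $\alpha$. Unless otherwise stated, the constants implicit in $\lesssim$ and $\asymp$ depend only on $d,p,q,\alpha,\beta$ and on auxiliary functions which are fixed once and for all. Spaces are over $\R^d$ when no set is indicated. If $\Psi$ is a convolution kernel and $j\geq0$, we write $\Psi_j=2^{jd}\Psi(2^j\cdot)$.

\subsection{Triebel--Lizorkin and Besov spaces}
Fix a Schwartz function $\psi$ whose Fourier transform equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$, and set
\[
S_ju=\psi_j*u,\qquad S_{-1}=0,\qquad \Delta_j=S_j-S_{j-1},\qquad u^*=\sum_{j\geq0}|\Delta_ju|.
\]
The letter $X$ stands for either $F$ or $B$. For $s>0$ and a sequence of functions $b=(b_j)_{j\geq0}$, let
\[
\|b\|_{Y_s}=\Big\|\Big(\sum_j|2^{js}b_j|^q\Big)^{1/q}\Big\|_p\ \text{ if }X=F,\qquad
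\|b\|_{Y_s}=\Big(\sum_j\|2^{js}b_j\|_p^q\Big)^{1/q}\ \text{ if }X=B.
\]
Then $X_s=X^{p,q}_s$ consists of the $u\in L^p$ for which $\|u\|_{X_s}=\|(\Delta_ju)\|_{Y_s}$ is finite. It is a reflexive Banach space, $C_c^\infty$ is dense in it, and multiplication by a function in $C_c^\infty$ is bounded on it. Moreover $B^{p,p}_s=F^{p,p}_s$, and $F^{p,2}_s$ is the Bessel potential space $L^p_s$, which equals $W^{s,p}$ if $s$ is an integer. For these facts see~\cite{Tr}.

Let $\cM$ be the Hardy--Littlewood maximal operator, and put
\[
b^\sharp_k=\sum_{j\geq0}\min(1,2^{(j-k)K})|b_j|.
\]
For $s\in\{\alpha,\beta\}$ one has
\begin{equation}\label{FS}
\|(\cM b_j)\|_{Y_s}\lesssim\|b\|_{Y_s},\qquad \|b^\sharp\|_{Y_s}\lesssim\|b\|_{Y_s}.
\end{equation}
The first inequality is the maximal theorem, in the form of Fefferman and Stein~\cite{FS} if $X=F$. The second holds because $0<s<K$, so that $\sum_{i\in\Z}\min(1,2^{iK})2^{-is}$ is finite.

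\subsection{Sums of smooth functions}
For a smooth function $u$ we define the function
\[
|u|_j=\max_{|\gamma|\leq K}2^{-j|\gamma|}|\partial^\gamma u|.
\]
It decreases as $j$ increases, and $|uv|_j\lesssim|u|_j|v|_j$.

Let $\omega(x)=(1+|x|^2)^{-(d+1)/2}$. Since $|\partial^\gamma\omega|\leq C_\gamma\,\omega$ and $\omega(x+y)\lesssim(1+|y|)^{d+1}\omega(x)$, every function $v=\omega_j*g$ with $0\leq g\in L^p$ is smooth and satisfies
\begin{equation}\label{omega}
|v|_j\lesssim v\lesssim\cM g,\qquad v(x)\lesssim(1+2^j|x-y|)^{d+1}v(y),\quad x,y\in\R^d.
\end{equation}
If the spectrum of $z\in L^p$ lies in the closed ball of radius $2^{j+2}$ about the origin, then $z=\psi_{j+3}*z$, whence
\begin{equation}\label{band}
|z|_j\lesssim\omega_j*|z|.
\end{equation}
Finally, as the Fourier multiplier of $\Delta_1$ vanishes near the origin, there are Schwartz functions $\psi^\gamma$ such that
\begin{equation}\label{cancel}
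\Delta_ku=2^{-kK}\sum_{|\gamma|=K}\psi^\gamma_k*\partial^\gamma u,\qquad k\geq1.
\end{equation}

\begin{lemma}\label{lemsum}
Suppose $s\in\{\alpha,\beta\}$, and let $u_j$, $j\geq0$, be smooth functions with $(|u_j|_j)\in Y_s$. Then $\sum_ju_j$ converges in $X_s$, and
\[
\Big\|\sum_ju_j\Big\|_{X_s}\lesssim\|(|u_j|_j)\|_{Y_s}.
\]
\end{lemma}

\begin{proof}
We have $|\Delta_ku_j|\lesssim\min(1,2^{(j-k)K})\cM|u_j|_j$, where we use~\eqref{cancel} if $k>j$. By~\eqref{FS}, this gives the estimate for finite sums. Since $p,q<\infty$, it also shows that the partial sums form a Cauchy sequence.
\end{proof}

In particular, by~\eqref{FS} and~\eqref{omega}, the formula
\[
Wb=\sum_{j\geq0}\omega_j*b_j
\]
defines a bounded linear operator $W\colon Y_\alpha\to X_\alpha$. We write $b\geq0$ if all the $b_j$ are nonnegative, and in this case we call $Wb$ a \emph{weight}.

\subsection{Pointwise multipliers}
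If $U$ and $V$ are normed spaces of functions on the same set, $M(U,V)$ denotes the space of functions $m$ such that $u\mapsto mu$ is bounded from $U$ to $V$, with the operator norm. We write $MU=M(U,U)$.

Let $L^p_\omega$ be the reflexive space of functions $m$ with finite norm $\|\omega m\|_p$. For $m\in L^p_\omega$ the functions $S_km$ are well defined and converge to $m$ almost everywhere. Given such an $m$ and a function $w\geq0$, we set
\[
[m]=\sup_{k\geq0}2^{-k\delta}\|S_km\|_\infty,\qquad \cN(m,w)=\|(w\,\Delta_km)_k\|_{Y_\beta}.
\]
These quantities control products by the usual paraproduct argument, cf.~\cite[Chapter 4]{RS}.

\begin{lemma}\label{lempara}
Suppose $m\in L^p_\omega$ and $[m]<\infty$. Then the following hold.
\begin{itemize}
\item[(1)] $\|mu\|_{X_\beta}\lesssim[m]\,\|u\|_{X_\alpha}+\cN(m,u^*)$ for all $u\in X_\alpha$;
\item[(2)] $\|m\varphi\|_{X_\beta}\leq C_\varphi\big([m]+\cN(m,\omega)\big)$ for all $\varphi\in C_c^\infty$;
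\item[(3)] $\|\omega m\|_p\lesssim\cN(m,\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z_k=S_km\,\Delta_ku+\Delta_km\,S_{k-1}u$. Then $\sum_{k\leq n}z_k=S_nm\,S_nu$ tends to $mu$ almost everywhere, and
\[
|z_k|\leq[m]\,2^{k\delta}|\Delta_ku|+u^*|\Delta_km|.
\]
By~\eqref{band} we have $|z_k|_k\lesssim\cM z_k$, so that (1) follows from Lemma~\ref{lemsum} and~\eqref{FS}. If $\varphi\in C_c^\infty$, then $|\Delta_k\varphi|\leq C_\varphi2^{-kK}\omega$ by~\eqref{cancel}. Hence $\varphi^*\leq C_\varphi\,\omega$, and (2) follows from~(1). For (3), observe that $\|\omega m\|_p\leq\sum_k\|\omega\Delta_km\|_p\leq\sum_k2^{-k\beta}\cN(m,\omega)$.
\end{proof}

\subsection{Traces and liftings}
The next definition allows us to treat the usual notions of trace simultaneously.

\begin{definition}\label{deftrace}
Let $E\subseteq\R^d$ and let $\cI$ be a $\sigma$-ideal of subsets of $E$. We identify functions on $E$ which agree outside a set in $\cI$. A \emph{trace} of $X_\beta$ on $E$ is a linear map $R$ from $X_\beta$ to functions on $E$ such that
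\begin{itemize}
\item[(1)] $R\varphi=\varphi|_E$ for all $\varphi\in C_c^\infty$;
\item[(2)] if $u_i\to u$ in $X_\beta$, then a subsequence of $(Ru_i)$ converges to $Ru$ pointwise outside a set in $\cI$.
\end{itemize}
For $s\in\{\alpha,\beta\}$ we let $X_s(E)=RX_s$, with the norm $\|g\|_{X_s(E)}=\inf\{\|u\|_{X_s}\colon Ru=g\}$.
\end{definition}

One example is the restriction to a measurable set $E$, with $\cI$ the Lebesgue null sets; we always use this trace when $E$ is open. Another is the trace in $L^p(\mu)$, where $\mu$ is a measure on $E$ such that $\|\varphi\|_{L^p(\mu)}\leq C\|\varphi\|_{X_\beta}$ for $\varphi\in C_c^\infty$.

Every set $E$ also carries a trace defined quasi everywhere. Let $\cI$ consist of the subsets of $E$ on which $\sum_iu_i^*=\infty$ for some sequence with $\sum_i\|u_i\|_{X_\beta}<\infty$, and let $Ru=\sum_j\Delta_ju$ at the points where $u^*$ is finite. Then (2) holds along any subsequence for which $\sum_i\|u_i-u\|_{X_\beta}<\infty$. If $\beta>d/p$, this is the pointwise restriction.

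By density, every trace satisfies $R(\varphi u)=\varphi Ru$ for $\varphi\in C_c^\infty$ and $u\in X_\beta$. If $m\in M(X_\alpha,X_\beta)$, then $\varphi' R(\varphi m)=\varphi R(\varphi' m)$ for all $\varphi,\varphi'\in C_c^\infty$. There is therefore a unique function $Rm$ on $E$ such that $R(\varphi m)=\varphi Rm$ for all $\varphi\in C_c^\infty$.

\begin{definition}\label{deflift}
A \emph{submodule} of $X_\beta$ is a closed subspace $J$ such that $\varphi J\subseteq J$ for all $\varphi\in C_c^\infty$. A \emph{module map} is a bounded linear operator $T\colon X_\alpha\to X_\beta/J$ such that $T(\varphi u)=\varphi Tu$ for all $\varphi\in C_c^\infty$ and $u\in X_\alpha$. We regard $Tu$ as a closed affine subspace of $X_\beta$.

The pair $(X_\alpha,X_\beta)$ has the \emph{lifting property} if, for every submodule $J$ and every module map $T$, there exists $m\in M(X_\alpha,X_\beta)$ such that
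\[
mu\in Tu\quad\text{for all }u\in X_\alpha,\qquad \|m\|_{M(X_\alpha,X_\beta)}\leq C\|T\|,
\]
with $C$ independent of $J$ and $T$.
\end{definition}

\begin{proposition}\label{proptrace}
Let $R$ be a trace of $X_\beta$ on a set $E$.
\begin{itemize}
\item[(1)] $R$ maps $M(X_\alpha,X_\beta)$ contractively into $M(X_\alpha(E),X_\beta(E))$.
\item[(2)] If $(X_\alpha,X_\beta)$ has the lifting property with constant $C$, then every $f$ in $M(X_\alpha(E),X_\beta(E))$ equals $Rm$ for some $m\in M(X_\alpha,X_\beta)$ whose norm is at most $C$ times that of $f$.
\end{itemize}
\end{proposition}

\begin{proof}
The identity $R(mu)=Rm\cdot Ru$ holds for $u\in C_c^\infty$. It extends to all $u\in X_\alpha$ by density and Definition~\ref{deftrace}~(2), and (1) follows.

The kernel $J$ of $R$ is a submodule, and $X_\beta(E)$ is isometric to $X_\beta/J$. Thus $Tu=fRu$ is a module map whose norm is that of $f$. If $m$ is as in Definition~\ref{deflift}, then $R(\varphi m)=\varphi f$ for all $\varphi\in C_c^\infty$, that is, $Rm=f$.
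\end{proof}

\section{Extension for Triebel--Lizorkin spaces}\label{sec:F}

This section is devoted to our main result.

\begin{theorem}\label{teoF}
Suppose $p,q\in(1,\infty)$ and $0<\beta\leq\alpha$. Then $(F^{p,q}_\alpha,F^{p,q}_\beta)$ has the lifting property. Consequently, for every set $E\subseteq\R^d$ and every trace $R$ of $F^{p,q}_\beta$ on~$E$,
\[
M\big(F^{p,q}_\alpha(E),F^{p,q}_\beta(E)\big)=R\,M\big(F^{p,q}_\alpha,F^{p,q}_\beta\big).
\]
The multiplier norm on the left and the quotient norm on the right are equivalent, with constants independent of $E$ and $R$.
\end{theorem}

Up to and including Proposition~\ref{propminimax}, $X$ may be either $F$ or $B$. We fix a submodule $J$ of $X_\beta$ and a module map $T\colon X_\alpha\to X_\beta/J$ with $\|T\|\leq1$. A function $m\in L^p_\omega$ will be called a \emph{symbol} of $T$ if $\varphi m\in T\varphi$ for all $\varphi\in C_c^\infty$. By density, it suffices to find a symbol with $\|m\|_{M(X_\alpha,X_\beta)}\lesssim1$.

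\subsection{Symbols adapted to one weight}
If $w$ is a weight and $h\in Tw$, the natural candidate for a symbol is $h/w$. We first estimate such a quotient when $w$ dominates $h$ at every scale.

\begin{lemma}\label{lemdiv}
Let $h\in X_\beta$ and $0\leq b\in Y_\alpha$ with $b_0\neq0$. Put $v_j=\omega_j*b_j$, $w_k=\sum_{j\leq k}v_j$ and $w=Wb$. Suppose that, for some $A>0$,
\begin{equation}\label{dom}
|\Delta_kh|+\sum_{j>k}2^{j\delta}v_j\leq A\,2^{k\delta}b_k\quad\text{a.e.},\qquad k\geq0.
\end{equation}
Then $m=h/w$ belongs to $L^p_\omega$ and, with constants which may depend on $A$,
\begin{itemize}
\item[(1)] $[m]\lesssim1$;
\item[(2)] $\cN(m,w)\lesssim\|b\|_{Y_\alpha}$;
\item[(3)] for all $\varphi\in C_c^\infty$, $\varphi w/w_k\to\varphi$ in $X_\alpha$ and $\varphi h/w_k\to\varphi m$ in $X_\beta$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b_0\neq0$, there is $c>0$ such that $w\geq w_k\geq w_0\geq c\,\omega$. In particular $m\in L^p_\omega$. Set
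\[
a_j=2^{j\delta}v_j,\qquad r_k=\sum_{j>k}a_j,\qquad m_k=\frac{S_kh}{w_k}.
\]
Then $\|a\|_{Y_\beta}\lesssim\|b\|_{Y_\alpha}$ and
\begin{equation}\label{tail}
2^{k\delta}(w-w_k)\leq r_k\leq a_k^\sharp.
\end{equation}
Convolving~\eqref{dom} with $\omega_k$ and using~\eqref{band}, we obtain
\begin{equation}\label{dom2}
|\Delta_kh|_k+\omega_k*r_k\lesssim a_k.
\end{equation}

We begin with the derivatives of $m_k$. For $t\geq0$ let
\[
\theta_k(t)=\sum_{j\leq k}2^{jt}\frac{v_j}{w_k}.
\]
At each point the numbers $v_j/w_k$, $j\leq k$, form a probability vector, so that $\theta_k(t)\theta_k(t')\leq\theta_k(t+t')$ by H\"older's inequality. By~\eqref{omega} and~\eqref{dom2}, for $|\gamma|\leq K$,
\[
\frac{|\partial^\gamma w_k|}{w_k}\lesssim\theta_k(|\gamma|),\qquad \frac{|\partial^\gamma S_kh|}{w_k}\lesssim\theta_k(|\gamma|+\delta).
\]
Now $\partial^\gamma m_k$ is a linear combination of the products
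\[
\frac{\partial^{\gamma_0}S_kh}{w_k}\prod_{i=1}^{n}\frac{\partial^{\gamma_i}w_k}{w_k},\qquad \gamma_0+\dots+\gamma_n=\gamma,\quad 0\leq n\leq|\gamma|.
\]
Hence $|\partial^\gamma m_k|\lesssim\theta_k(|\gamma|+\delta)$, and in the same way $|\partial^\gamma(1/w_k)|\lesssim\theta_k(|\gamma|)/w_k$. It follows that
\begin{equation}\label{mk}
|m_k|_k\lesssim2^{k\delta},\qquad \Big|\frac1{w_k}\Big|_k\lesssim\frac1{w_k},\qquad 2^{-kK}\max_{|\gamma|=K}|\partial^\gamma m_k|\lesssim\frac{a_k^\sharp}{w_k}.
\end{equation}
Moreover, by~\eqref{tail}, \eqref{dom2} and~\eqref{mk},
\begin{equation}\label{rest}
|m-m_k|=\frac{|(h-S_kh)-m_k(w-w_k)|}{w}\lesssim\frac{r_k}{w_k}.
\end{equation}
By~\eqref{omega} we also have $w_k(x)\lesssim(1+2^k|x-y|)^{d+1}w_k(y)$. Thus, for every Schwartz function $\Psi$ and every function $z\geq0$,
\begin{equation}\label{commute}
|\Psi_k|*\frac z{w_k}\leq C_\Psi\,\frac{\omega_k*z}{w_k}.
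\end{equation}

Statement (1) now follows, because \eqref{dom2}--\eqref{commute} give
\[
|S_km|\leq|\psi_k|*|m_k|+|\psi_k|*|m-m_k|\lesssim2^{k\delta}+\frac{\omega_k*r_k}{w_k}\lesssim2^{k\delta}.
\]

To prove (2), let $k\geq1$ and write $\Delta_km=\Delta_km_k+\Delta_k(m-m_k)$. We estimate the first term by~\eqref{cancel} and~\eqref{mk}, and the second by~\eqref{rest}. In view of~\eqref{commute}, this yields
\[
w_k|\Delta_km|\lesssim\omega_k*a_k^\sharp.
\]
The same holds for $k=0$, since $|m|\lesssim a_0^\sharp/w_0$. On the other hand, (1) and~\eqref{tail} imply $(w-w_k)|\Delta_km|\lesssim a_k^\sharp$. Therefore $w|\Delta_km|\lesssim\cM a_k^\sharp$ almost everywhere, and (2) is a consequence of~\eqref{FS}.

We turn to (3), where $C$ may depend on $\varphi$, $b$ and $A$, but not on $j$ and $k$. By~\eqref{mk} and the lower bound on $w_k$, we have $|\varphi/w_k|_j\leq C$ for $j\geq k$. By Lemma~\ref{lemsum}, the functions
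\[
\frac{\varphi w}{w_k}-\varphi=\sum_{j>k}\frac\varphi{w_k}\,v_j,\qquad \frac{\varphi h}{w_k}-\varphi m_k=\sum_{j>k}\frac\varphi{w_k}\,\Delta_jh
\]
have norm at most $C\|(a_j\one_{j>k})_j\|_{Y_\beta}$ in $X_\alpha$ and $X_\beta$ respectively, and this tends to $0$. Finally,
\[
\varphi(m_j-m_{j-1})=\frac\varphi{w_j}\,(\Delta_jh-m_{j-1}v_j),\qquad j\geq1,
\]
whence $|\varphi(m_j-m_{j-1})|_j\leq Ca_j$. By Lemma~\ref{lemsum} again, $\varphi m_k$ converges in $X_\beta$. Its limit is $\varphi m$, as $m_k\to m$ almost everywhere.
\end{proof}

Condition~\eqref{dom} can always be achieved by enlarging the weight.

\begin{proposition}\label{propone}
There is a constant $C_1$, independent of $J$ and $T$, with the following property. If $b^0\geq0$ and $\|b^0\|_{Y_\alpha}\leq1$, then $T$ has a symbol $m$ such that
\[
[m]+\cN(m,\omega)+\cN(m,Wb^0)\leq C_1.
\]
\end{proposition}

\begin{proof}
After adding $\one_{[0,1]^d}$ to $b^0_0$, we may assume instead that $b^0_0\neq0$, $Wb^0\gtrsim\omega$ and $\|b^0\|_{Y_\alpha}\leq2$. We define $b^i$ recursively. Given $b^i\geq0$, choose $u^i\in T(Wb^i)$ with $\|u^i\|_{X_\beta}\leq2\|Wb^i\|_{X_\alpha}$, and set
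\[
b^{i+1}_k=2^{-k\delta}\Big(|\Delta_ku^i|+\sum_{j>k}2^{j\delta}\,\omega_j*b^i_j\Big).
\]
By~\eqref{FS} and the boundedness of $W$, we have $\|b^{i+1}\|_{Y_\alpha}\leq C_0\|b^i\|_{Y_\alpha}$, where $C_0$ does not depend on $i$, $b^0$, $J$ or $T$. Let $\varepsilon=1/(2C_0)$ and
\[
b=\sum_{i\geq0}\varepsilon^ib^i,\qquad h=\sum_{i\geq0}\varepsilon^iu^i,\qquad w=Wb.
\]
The series converge in $Y_\alpha$ and $X_\beta$, and $\|b\|_{Y_\alpha}\leq4$. By continuity, $h\in Tw$. Furthermore,
\[
|\Delta_kh|+\sum_{j>k}2^{j\delta}\,\omega_j*b_j\leq2^{k\delta}\sum_{i\geq0}\varepsilon^ib^{i+1}_k\leq\varepsilon^{-1}2^{k\delta}b_k.
\]
Thus Lemma~\ref{lemdiv} applies with $A=2C_0$. Since $w\geq Wb^0\gtrsim\omega$, the function $m=h/w$ satisfies the required estimate.

If $\varphi\in C_c^\infty$, then $\varphi/w_k\in C_c^\infty$, and hence $\varphi h/w_k\in T(\varphi w/w_k)$. Letting $k\to\infty$ and using Lemma~\ref{lemdiv}~(3), we get $\varphi m\in T\varphi$.
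\end{proof}

\subsection{From one weight to all weights}
We shall use the following minimax theorem of Fan~\cite{Fan}. Let $\cK$ be a nonempty compact convex subset of a locally convex Hausdorff space, and $\cP$ a nonempty convex set. If $\Phi\colon\cK\times\cP\to\R$ is convex and lower semicontinuous in the first variable and concave in the second, then
\begin{equation}\label{fan}
\min_{\cK}\sup_{\cP}\Phi=\sup_{\cP}\min_{\cK}\Phi.
\end{equation}
To obtain concavity, we need to parametrize the weights by $L^p$.

\begin{definition}\label{defkernel}
A nonnegative function $\kappa\in L^1$ is a \emph{majorizing kernel} for $X_\alpha$ if
\begin{itemize}
\item[(1)] for every $u\in X_\alpha$ there is $g\geq0$ with $u^*\leq\kappa*g$ and $\|g\|_p\lesssim\|u\|_{X_\alpha}$;
\item[(2)] for every $0\leq g\in L^p$ there is $b\geq0$ with $\kappa*g\leq Wb$ and $\|b\|_{Y_\alpha}\lesssim\|g\|_p$.
\end{itemize}
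\end{definition}

\begin{proposition}\label{propminimax}
Suppose that $X=F$, or that $X=B$ and $q\leq p$. If $X_\alpha$ has a majorizing kernel, then $(X_\alpha,X_\beta)$ has the lifting property.
\end{proposition}

\begin{proof}
Let $\cK$ be the set of symbols $m$ of $T$ with $[m]+\cN(m,\omega)\leq C_1$. It is convex, it is nonempty by Proposition~\ref{propone}, and it is bounded in $L^p_\omega$ by Lemma~\ref{lempara}~(3).

We claim that $\cK$ is closed. Let $m^i\in\cK$ converge to $m$ in $L^p_\omega$. Then $S_km^i\to S_km$ pointwise for every $k$, and Fatou's lemma gives $[m]+\cN(m,\omega)\leq C_1$. If $\varphi\in C_c^\infty$, the sequence $\varphi m^i$ is bounded in $X_\beta$ by Lemma~\ref{lempara}~(2), and tends to $\varphi m$ in $L^p$. By reflexivity it tends to $\varphi m$ weakly in $X_\beta$. As $T\varphi$ is closed and convex, $\varphi m\in T\varphi$. This proves the claim, and therefore $\cK$ is weakly compact in $L^p_\omega$.

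Let $\kappa$ be a majorizing kernel and $\cP=\{\rho\in L^1\colon\rho\geq0,\ \|\rho\|_1\leq1\}$. For $n\geq0$ define
\[
\Phi_n(m,\rho)=\big\|\big(\one_{k\leq n}\,(\kappa*\rho^{1/p})\,\Delta_km\big)_k\big\|^p_{Y_\beta},\qquad m\in\cK,\quad\rho\in\cP.
\]
This is finite, since $\Delta_km$ is bounded and $\kappa*\rho^{1/p}\in L^p$. As a function of $m$ it is convex and, by Fatou's lemma, lower semicontinuous in norm. Hence it is weakly lower semicontinuous.

We now show that $\Phi_n$ is concave in $\rho$. Put $V_\rho=(\kappa*\rho^{1/p})^p$. Minkowski's integral inequality gives, for $t\in[0,1]$,
\[
\big(tV_\rho+(1-t)V_{\rho'}\big)^{1/p}\leq\kappa*\big(t\rho+(1-t)\rho'\big)^{1/p},
\]
so that $\rho\mapsto V_\rho$ is pointwise concave. According as $X=F$ or $X=B$, the quantity $\Phi_n(m,\rho)$ equals
\[
\int V_\rho\Big(\sum_{k\leq n}|2^{k\beta}\Delta_km|^q\Big)^{p/q}dx\qquad\text{or}\qquad
\bigg(\sum_{k\leq n}\Big(\int V_\rho\,|2^{k\beta}\Delta_km|^p\,dx\Big)^{q/p}\bigg)^{p/q}.
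\]
Both expressions are nondecreasing in $V_\rho$. The first is linear in $V_\rho$, and the second is concave because $q/p\leq1$. The concavity in $\rho$ follows.

By Definition~\ref{defkernel}~(2) and Proposition~\ref{propone}, there is $C_2$, independent of $J$ and $T$, such that $\min_{\cK}\Phi_n(\cdot,\rho)\leq C_2$ for all $n$ and $\rho$. By~\eqref{fan}, the sets
\[
\{m\in\cK\colon\Phi_n(m,\rho)\leq C_2\ \text{ for all }\rho\in\cP\}
\]
are nonempty. They are weakly compact and decrease with $n$, so they have a common point $m$. By monotone convergence and homogeneity, $\cN(m,\kappa*g)\lesssim\|g\|_p$ for all $g\geq0$. Definition~\ref{defkernel}~(1) then gives $\cN(m,u^*)\lesssim\|u\|_{X_\alpha}$, and Lemma~\ref{lempara}~(1) shows that $\|m\|_{M(X_\alpha,X_\beta)}\lesssim1$.
\end{proof}

It remains to find a majorizing kernel. The following lemma is a form of the known fact that the capacities associated with $F^{p,q}_\alpha$ do not depend on $q$, see~\cite[Section 4.4]{AH}.

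\begin{lemma}\label{lemkernel}
The function $\kappa=\sum_{j\geq0}2^{-j\alpha}\omega_j$ is a majorizing kernel for $F^{p,q}_\alpha$.
\end{lemma}

\begin{proof}
Given $u\in F^{p,q}_\alpha$, let $g=\sup_j2^{j\alpha}|\Delta_ju|$. Then $\|g\|_p\leq\|u\|_{F^{p,q}_\alpha}$, and $u^*\lesssim\kappa*g$ by~\eqref{band}.

Let now $0\leq g\in L^p$. Denote by $Q_i(x)$ the dyadic cube of side $2^{-i}$ which contains $x$, and put
\[
c_j(x)=\max_{0\leq i\leq j}\ \sup_{Q_i(x)}\omega_i*g,\qquad c_{-1}=0,\qquad b_j=2^{-j\alpha}(c_j-c_{j-1}).
\]
Then $b\geq0$, and $\omega_j*g\leq c_j\lesssim\cM g$ by~\eqref{omega}. Hence $\sum_j2^{j\alpha}b_j\lesssim\cM g$, which implies $\|b\|_{Y_\alpha}\lesssim\|g\|_p$. Since $b_j$ is constant on the dyadic cubes of side $2^{-j}$, we have $b_j\lesssim\omega_j*b_j$. Therefore
\[
\kappa*g\leq\sum_j2^{-j\alpha}c_j=\frac1{1-2^{-\alpha}}\sum_jb_j\lesssim Wb.\qedhere
\]
\end{proof}

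\begin{proof}[Proof of Theorem~\ref{teoF}]
The lifting property follows from Proposition~\ref{propminimax} and Lemma~\ref{lemkernel}. The statement on traces follows from it by Proposition~\ref{proptrace}.
\end{proof}

\subsection{Some consequences}
When the trace space has an intrinsic description, Theorem~\ref{teoF} becomes a statement on intrinsically defined multipliers. Recall that an open set $\Omega$ is a $W^{k,p}$-extension domain if every function in $W^{k,p}(\Omega)$ is the restriction of a function in $W^{k,p}(\R^d)$. By a theorem of Jones~\cite{Jo}, locally uniform domains have this property for all $k$ and $p$.

\begin{corollary}
Let $k\geq\ell\geq1$ be integers, and let $\Omega$ be an extension domain for both $W^{k,p}$ and $W^{\ell,p}$. Then
\[
M\big(W^{k,p}(\Omega),W^{\ell,p}(\Omega)\big)=M\big(W^{k,p}(\R^d),W^{\ell,p}(\R^d)\big)\big|_\Omega.
\]
\end{corollary}

\begin{proof}
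By the open mapping theorem, $W^{j,p}(\Omega)=F^{p,2}_j(\Omega)$ with equivalent norms for $j=k,\ell$. Thus Theorem~\ref{teoF} applies.
\end{proof}

\begin{corollary}
Let $0<\sigma<d$, and let $\mu$ be a measure with support $E$ such that $\mu(B(x,r))$ is comparable to $r^\sigma$ for $x\in E$ and $0<r\leq1$. For $s\in(0,1)$, let $W^{s,p}(E)$ be defined by the norm
\[
\|g\|_{L^p(\mu)}+\bigg(\iint_{|x-y|<1}\frac{|g(x)-g(y)|^p}{|x-y|^{\sigma+sp}}\,d\mu(x)\,d\mu(y)\bigg)^{1/p}.
\]
Then $MW^{s,p}(E)$ is the trace on $E$ of $ML^p_\alpha$, where $\alpha=s+(d-\sigma)/p$.
\end{corollary}

\begin{proof}
By the theorem of Jonsson and Wallin~\cite[Chapter VII]{JW}, the trace in $L^p(\mu)$ maps $L^p_\alpha$ boundedly onto $W^{s,p}(E)$. Thus Theorem~\ref{teoF} applies.
\end{proof}

On a general open set the restriction spaces $L^p_s(\Omega)$ need not form an interpolation scale, see~\cite{CHM}. Their multiplier spaces are nevertheless nested.

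\begin{corollary}
If $0<\beta<\alpha$, then $ML^p_\alpha(\Omega)\hookrightarrow ML^p_\beta(\Omega)$ for every open set $\Omega$, with a constant independent of $\Omega$.
\end{corollary}

\begin{proof}
Extend $f\in ML^p_\alpha(\Omega)$ to $m\in ML^p_\alpha$. Since $ML^p_\alpha\hookrightarrow L^\infty$, see~\cite{Str}, complex interpolation between $L^p$ and $L^p_\alpha$ shows that $m\in ML^p_\beta$. Now restrict $m$ to $\Omega$.
\end{proof}

\section{Extension for Besov spaces}\label{sec:B}

From now on $X=B$. The case $q=p$ is contained in Theorem~\ref{teoF}. For general $q$ the conclusion persists above the critical smoothness.

\begin{theorem}\label{teoB}
Suppose $p,q\in(1,\infty)$, $\alpha>d/p$ and $0<\beta\leq\alpha$. Then $(B^{p,q}_\alpha,B^{p,q}_\beta)$ has the lifting property. Consequently, for every set $E\subseteq\R^d$ and every trace $R$ of $B^{p,q}_\beta$ on $E$,
\[
M\big(B^{p,q}_\alpha(E),B^{p,q}_\beta(E)\big)=R\,M\big(B^{p,q}_\alpha,B^{p,q}_\beta\big),
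\]
with norms which are equivalent uniformly in $E$ and $R$.
\end{theorem}

By Proposition~\ref{proptrace}, only the lifting property has to be proved. We distinguish two cases, which correspond to the two descriptions of $MB^{p,q}_\alpha$ in the work of Nguyen and Sickel~\cite[Theorems 1.2 and 1.5]{NS}: it is enough to test a multiplier on single translates of a cut-off function if $q\geq p$, whereas sums of translates with coefficients in $\ell^p$ are needed if $q<p$. Both cases use the following lemma, where $Q_\nu=\nu+[0,1)^d$ for $\nu\in\Z^d$.

\begin{lemma}\label{lemloc}
If $\alpha>d/p$, then $\big(\sum_\nu(\sup_{Q_\nu}u^*)^p\big)^{1/p}\lesssim\|u\|_{B^{p,q}_\alpha}$.
\end{lemma}

\begin{proof}
By~\eqref{band} and~\eqref{omega}, $\sup_{Q_\nu}|\Delta_ju|^p\lesssim2^{jd}\int_{Q_\nu}(\omega_j*|\Delta_ju|)^p\,dx$. The left hand side in the statement is therefore at most a constant times $\sum_j2^{jd/p}\|\Delta_ju\|_p\lesssim\|u\|_{B^{p,q}_\alpha}$.
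\end{proof}

\subsection{The case $q\leq p$}

\begin{proof}[Proof of Theorem~\ref{teoB} for $q\leq p$]
By Proposition~\ref{propminimax}, it is enough to check that $\omega$ is a majorizing kernel. Given $u$, let $g=\sum_\nu(\sup_{Q_\nu}u^*)\one_{Q_\nu}$. Then $u^*\leq g\lesssim\omega*g$, and Lemma~\ref{lemloc} gives condition (1) of Definition~\ref{defkernel}. Condition (2) holds with $b=(g,0,0,\dots)$.
\end{proof}

\subsection{The case $q>p$}
Here the functional $\Phi_n$ need not be concave, but local liftings can be glued together directly.

\begin{proof}[Proof of Theorem~\ref{teoB} for $q>p$]
Let $T$ be a module map with $\|T\|\leq1$. Choose $\eta,\xi\in C_c^\infty$ such that $\sum_\nu\eta(\cdot-\nu)=1$ and $\xi=1$ on $[-1,2]^d\cup\operatorname{supp}\eta$, and write $\eta_\nu=\eta(\cdot-\nu)$, $\xi_\nu=\xi(\cdot-\nu)$. Pick $u_\nu\in T\xi_\nu$ with $\|u_\nu\|_{B^{p,q}_\beta}\lesssim1$, and set $m=\sum_\nu\eta_\nu u_\nu$.

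The supports have bounded overlap, so that $\|\xi_\nu m\|_{B^{p,q}_\beta}\lesssim1$. In particular $\|m\|_{L^p(Q_\nu)}\lesssim1$ and $m\in L^p_\omega$. The function $m$ is a symbol of $T$, because for $\varphi\in C_c^\infty$
\[
\varphi m=\sum_\nu\varphi\eta_\nu u_\nu\in T\Big(\sum_\nu\varphi\eta_\nu\xi_\nu\Big)=T\varphi.
\]

By the rapid decay of $\psi$, we have $|\Delta_km-\Delta_k(\xi_\nu m)|\lesssim2^{-kK}$ on $Q_\nu$. Using also Bernstein's inequality, we deduce
\[
\sup_\nu\sum_k\big(2^{k\beta}\|\Delta_km\|_{L^p(Q_\nu)}\big)^q\lesssim1,\qquad \|\Delta_km\|_\infty\lesssim2^{k(d/p-\beta)}.
\]
The second bound gives $[m]\lesssim\sum_j2^{j(d/p-\alpha)}\lesssim1$. Let $u\in B^{p,q}_\alpha$ and $g_\nu=\sup_{Q_\nu}u^*$. By the first bound, Minkowski's inequality with exponent $q/p$ and Lemma~\ref{lemloc},
\[
\cN(m,u^*)^p\leq\bigg(\sum_k\Big(\sum_\nu g_\nu^p\,2^{k\beta p}\|\Delta_km\|^p_{L^p(Q_\nu)}\Big)^{q/p}\bigg)^{p/q}\lesssim\sum_\nu g_\nu^p\lesssim\|u\|^p_{B^{p,q}_\alpha}.
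\]
Lemma~\ref{lempara}~(1) now shows that $\|m\|_{M(B^{p,q}_\alpha,B^{p,q}_\beta)}\lesssim1$.
\end{proof}

\section{Besov spaces of low regularity}\label{sec:C}

We now take $\beta=\alpha<d/p$, and show that in this range the condition $q=p$ is necessary.

\begin{theorem}\label{teoC}
Suppose $p\in(1,\infty)$ and $0<\alpha<d/p$. There exist an open set $\Omega\subseteq\R^d$ and a function $f\colon\Omega\to\{0,1\}$ such that, for every $q\in(1,\infty)$ with $q\neq p$, $f$ belongs to $MB^{p,q}_\alpha(\Omega)$ but is not the restriction of any function in $MB^{p,q}_\alpha$.
\end{theorem}

The set will consist of infinitely many pieces, on each of which $f$ can be extended at the same cost at two different scales. To extend a product $fu$ we may choose between these scales according to $u$, whereas an extension of $f$ has to choose once and for all. The combinatorial scheme which exploits this difference is modeled on the lower bound for oblivious routing in directed graphs of Azar, Cohen, Fiat, Kaplan and R\"acke~\cite{ACFKR}.

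\subsection{The construction}
Put $\sigma=d-\alpha p\in(0,d)$, and fix a positive integer $L$ with $2^{L(1-\sigma/d)}\geq10$. Cubes are closed, with sides parallel to the axes, and $rQ$ is the concentric dilate of $Q$ by the factor $r$. Let
\[
\cA=\{(k,l)\in\Z^2\colon1\leq k<l<2k\}.
\]
To $a=(k,l)\in\cA$ we associate the scales
\[
(n_1,n_2,n_3,n_4)=(kL,\ lL,\ 2kL,\ 2lL),
\]
which satisfy $n_{i+1}-n_i\geq L$, and four generations $\cQ_{a,n_i}$ of cubes of side $2^{-n_i}$.

The first generation is a single cube. We choose its center $x_a$ so that the balls $U_a=B(x_a,d+1)$, $a\in\cA$, are pairwise disjoint. To pass from generation $i$ to generation $i+1$, we split each cube into $\lfloor2^{(n_{i+1}-n_i)\sigma/d}\rfloor^d$ congruent cubic \emph{cells}, and take in each cell the concentric cube $Q$ of side $2^{-n_{i+1}}$. By the choice of $L$, the cell contains $10Q$.

Let $\mu_a$ be the multiple of Lebesgue measure on the union of the cubes of the fourth generation which has total mass $2^{-n_1\sigma}$. We write this mass as $\lambda_a^{-p}$. Then
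\begin{equation}\label{count}
\#\cQ_{a,n_i}\asymp\lambda_a^{-p}\,2^{n_i\sigma},\qquad\mu_a(Q)\asymp2^{-n_i\sigma}\quad\text{for }Q\in\cQ_{a,n_i}.
\end{equation}

\begin{lemma}\label{lemdens}
Let $c=\min(\sigma,d-\sigma)$ and $\rho_a(j)=2^{j\sigma}\sup_x\mu_a(B(x,2^{-j}))$. Then
\[
\rho_a(j)\lesssim2^{-c\min_i|j-n_i|},\qquad a\in\cA,\quad j\geq0.
\]
\end{lemma}

\begin{proof}
If $j\leq n_1$, the total mass gives $\rho_a(j)\leq2^{-(n_1-j)\sigma}$. If $j\geq n_4$, then $\rho_a(j)\lesssim2^{-(j-n_4)(d-\sigma)}$, because the density of $\mu_a$ is $\lesssim2^{n_4(d-\sigma)}$.

Let $n_i\leq j\leq n_{i+1}$, and let $\ell$ be the side of the cells into which the cubes of generation $i$ are split. Each such cell has mass $\asymp2^{-n_i\sigma}(2^{n_i}\ell)^d\asymp2^{-n_{i+1}\sigma}$. If $2^{-j}\geq\ell$, a ball of radius $2^{-j}$ meets $\lesssim(2^j\ell)^{-d}$ cells, whence $\rho_a(j)\lesssim2^{-(j-n_i)(d-\sigma)}$. If $2^{-j}<\ell$, it meets a bounded number of cells, whence $\rho_a(j)\lesssim2^{-(n_{i+1}-j)\sigma}$.
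\end{proof}

Fix $\chi\in C_c^\infty((-1,1)^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/2,1/2]^d$. For $n\in\{n_1,\dots,n_4\}$ we set
\[
D_{a,n}=\bigcup_{Q\in\cQ_{a,n}}2Q,\qquad \chi_{a,n}=\sum_{Q\in\cQ_{a,n}}\chi(2^n(\cdot-x_Q)),
\]
where $x_Q$ is the center of $Q$. Then $|\chi_{a,n}|_n\lesssim\one_{D_{a,n}}$, and by~\eqref{count}
\begin{equation}\label{bump}
\lambda_a2^{n\alpha}\big\||\chi_{a,n}|_n\big\|_p\lesssim1.
\end{equation}

Let $\Omega_1$ be the union, over all $a\in\cA$, of the interiors of the cubes of the fourth generation, and let
\[
\Omega_0=\R^d\setminus\bigcup_{a=(k,l)\in\cA}D_{a,2kL}.
\]
These sets are open and disjoint. We define $\Omega=\Omega_0\cup\Omega_1$ and $f=\one_{\Omega_1}$. For $a=(k,l)$,
\begin{equation}\label{two}
\chi_{a,2kL}=\chi_{a,2lL}=f\one_{U_a}\quad\text{on }\Omega.
\end{equation}

\subsection{The function $f$ is a multiplier on $\Omega$}

\begin{proposition}\label{propupper}
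For every $q\in(1,\infty)$, $f\in MB^{p,q}_\alpha(\Omega)$.
\end{proposition}

\begin{proof}
Given $u\in B^{p,q}_\alpha$, we have to find $h$ with $h=fu$ on $\Omega$ and $\|h\|_{B^{p,q}_\alpha}\lesssim\|u\|_{B^{p,q}_\alpha}$. Put $v_j=\omega_j*|\Delta_ju|$ and $y_j=2^{j\alpha}\|v_j\|_p$, so that $\|y\|_{\ell^q}\lesssim\|u\|_{B^{p,q}_\alpha}$.

For $a=(k,l)$ and $j\geq0$, select among $kL,lL,2kL,2lL$ a scale nearest to $j$. Set $n(a,j)=2kL$ if the selected scale is $kL$ or $2kL$, and $n(a,j)=2lL$ otherwise. By Lemma~\ref{lemdens},
\begin{equation}\label{choice}
\rho_a(j)\lesssim2^{-c|j-r|}+2^{-c|j-r/2|}\qquad\text{if }n(a,j)=r.
\end{equation}
We define
\[
h=\sum_{j\geq0}\sum_{a\in\cA}\chi_{a,n(a,j)}\,\Delta_ju.
\]
The series converges absolutely almost everywhere, being dominated by $u^*$, and $h=fu$ on $\Omega$ by~\eqref{two}. Grouping the terms according to $r=\max(j,n(a,j))$, we write $h=\sum_r(h'_r+h''_r)$, where
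\[
h'_r=\sum_{a\colon n(a,r)\leq r}\chi_{a,n(a,r)}\,\Delta_ru,\qquad h''_r=\sum_{j<r}\ \sum_{a\colon n(a,j)=r}\chi_{a,r}\,\Delta_ju.
\]
By~\eqref{band} and the disjointness of the balls $U_a$,
\[
|h'_r|_r\lesssim v_r,\qquad |h''_r|_r\lesssim\sum_{j<r}\ \sum_{a\colon n(a,j)=r}v_j\one_{D_{a,r}}.
\]

By~\eqref{omega}, the values of $v_j$ at points within distance $\lesssim2^{-j}$ of each other are comparable. Hence, if $j<r=n(a,j)$, \eqref{count} and Fubini's theorem give
\begin{align*}
2^{r\alpha p}\int_{D_{a,r}}v_j^p\,dx\lesssim\int v_j^p\,d\mu_a
&\lesssim2^{jd}\int\int_{B(x,2^{-j})}v_j(x')^p\,dx'\,d\mu_a(x)\\
&\leq\rho_a(j)\,2^{j\alpha p}\int_{U_a}v_j^p\,dx.
\end{align*}
Summing over $a$ and using~\eqref{choice}, we obtain
\[
2^{r\alpha}\big\||h''_r|_r\big\|_p\lesssim\sum_j\big(2^{-c|j-r|/p}+2^{-c|j-r/2|/p}\big)y_j.
\]
As $h''_r=0$ for odd $r$, Young's inequality shows that the $\ell^q$ norm in $r$ of the left hand side is $\lesssim\|y\|_{\ell^q}$. The estimate for $h$ follows from Lemma~\ref{lemsum}.
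\end{proof}

\subsection{The function $f$ has no extension}
We call \emph{selection} a map $t$ which assigns to each $(k,l)\in\cA$ one of the two numbers $k$, $l$. For a finite set $\cS\subseteq\cA$ we put
\[
\Gamma(t,\cS)=\Big(\sum_{i\geq1}\big(\#\{a\in\cS\colon t(a)=i\}\big)^{q/p}\Big)^{1/q}.
\]
An extension of $f$ produces a selection which is nearly optimal on all sets at once.

\begin{proposition}\label{proplower}
Suppose that $m\in MB^{p,q}_\alpha$ and $m=f$ on $\Omega$. Then there is a selection $s$ such that
\[
\Gamma(s,\cS)\lesssim\|m\|_{MB^{p,q}_\alpha}\,\Gamma(t,\cS)
\]
for all finite sets $\cS\subseteq\cA$ and all selections $t$.
\end{proposition}

\begin{proof}
Let $a=(k,l)$ and $m_a=m\one_{U_a}$. This function vanishes almost everywhere outside $D_{a,2kL}$, and $\chi_{a,kL}=\chi_{a,lL}=1$ on $D_{a,2kL}$. Hence $m_a=m\chi_{a,t(a)L}$ for every selection $t$. By Lemma~\ref{lemsum} and~\eqref{bump},
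\begin{equation}\label{above}
\Big\|\sum_{a\in\cS}\lambda_am_a\Big\|_{B^{p,q}_\alpha}\leq\|m\|_{MB^{p,q}_\alpha}\Big\|\sum_{a\in\cS}\lambda_a\chi_{a,t(a)L}\Big\|_{B^{p,q}_\alpha}\lesssim\|m\|_{MB^{p,q}_\alpha}\,\Gamma(t,\cS).
\end{equation}

To bound the left hand side from below we use compactly supported kernels. Choose $\zeta\in C_c^\infty(B(0,1/2))$ with integral $1$ and with vanishing moments of orders $1,\dots,K$. With the convention $\zeta_{-1}=0$, put $\vartheta_j^\pm=\zeta_j\pm\zeta_{j-1}$ for $j\geq0$. These kernels are supported in $B(0,2^{-j})$. Since $\sum_{j\leq n}\vartheta_j^+*\vartheta_j^-=\zeta_n*\zeta_n$, we have
\begin{equation}\label{repr}
u=\sum_{j\geq0}\vartheta_j^+*\vartheta_j^-*u\quad\text{in }L^p,\qquad u\in L^p.
\end{equation}
Taylor's formula and~\eqref{band} give $\|\vartheta_j^-*\Delta_iu\|_p\lesssim\min(1,2^{(i-j)K})\|\Delta_iu\|_p$. As in~\eqref{FS}, this implies
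\begin{equation}\label{means}
\|(\vartheta_j^-*u)\|_{Y_\alpha}\lesssim\|u\|_{B^{p,q}_\alpha}.
\end{equation}
Let $c'=\min(1,c/p)$, and set
\[
x_{a,j}=\lambda_a2^{j\alpha}\|\vartheta_j^-*m_a\|_p,\qquad z_{a,n}=\sum_{j\geq0}2^{-c'|j-n|}x_{a,j}.
\]

We claim that
\begin{equation}\label{claim}
z_{a,2kL}+z_{a,2lL}\gtrsim1,\qquad a=(k,l)\in\cA.
\end{equation}
Recall that $n_3=2kL$ and $n_4=2lL$, and let $\tau=(2^{1-n_3},0,\dots,0)$. If $Q\in\cQ_{a,n_3}$, then $Q+\tau$ lies in the interior of $10Q$ and does not meet $2Q$, so it is contained in $\Omega_0$. As $\mu_a$ is absolutely continuous, we have $m_a(x)=1$ and $m_a(x+\tau)=0$ for $\mu_a$-almost every $x$. The density of $\mu_a$ belongs to $L^{p'}$, and so~\eqref{repr} yields
\begin{equation}\label{pairing}
\lambda_a^{-p}=\int\big(m_a(x)-m_a(x+\tau)\big)\,d\mu_a(x)=\sum_{j\geq0}\int(\vartheta_j^-*m_a)(y)\,G_j(y)\,dy,
\end{equation}
where
\[
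G_j(y)=\int\big(\vartheta_j^+(x-y)-\vartheta_j^+(x+\tau-y)\big)\,d\mu_a(x).
\]
Put $\epsilon_j=\min(1,2^{j-n_3})$. The function $\vartheta_j^+-\vartheta_j^+(\cdot+\tau)$ has modulus $\lesssim\epsilon_j2^{jd}$ and is supported in two balls of radius $2^{-j}$. Thus $\|G_j\|_1\lesssim\epsilon_j\lambda_a^{-p}$ and $\|G_j\|_\infty\lesssim\epsilon_j2^{j\alpha p}\rho_a(j)$, whence
\[
\|G_j\|_{p'}\lesssim\epsilon_j\,\lambda_a^{1-p}\,2^{j\alpha}\rho_a(j)^{1/p}.
\]
By H\"older's inequality in~\eqref{pairing}, we get $1\lesssim\sum_j\epsilon_j\,\rho_a(j)^{1/p}x_{a,j}$. Distinguishing the cases $j\leq n_3$ and $j>n_3$, we see from Lemma~\ref{lemdens} that
\[
\epsilon_j\,\rho_a(j)^{1/p}\lesssim2^{-c'|j-n_3|}+2^{-c'|j-n_4|},
\]
and~\eqref{claim} is proved.

By~\eqref{claim} there is a selection $s$ such that $z_{a,2s(a)L}\gtrsim1$ for all $a$. Then, by the inequalities of Minkowski and Young,
\[
\Gamma(s,\cS)\lesssim\bigg(\sum_{n\geq0}\Big(\sum_{a\in\cS}z_{a,n}^p\Big)^{q/p}\bigg)^{1/q}\lesssim\bigg(\sum_{j\geq0}\Big(\sum_{a\in\cS}x_{a,j}^p\Big)^{q/p}\bigg)^{1/q}.
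\]
The functions $\vartheta_j^-*m_a$ are supported in the disjoint balls $U_a$. Hence the last expression equals $\|(\vartheta_j^-*u)\|_{Y_\alpha}$ with $u=\sum_{a\in\cS}\lambda_am_a$. We conclude by~\eqref{means} and~\eqref{above}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoC}]
By Proposition~\ref{propupper}, it is enough to show that if $f$ extends to a function in $MB^{p,q}_\alpha$, then $q=p$. Let $s$ be the selection given by Proposition~\ref{proplower}, and let $t$ be the opposite one, so that $\{s(a),t(a)\}=\{k,l\}$ for $a=(k,l)$. There is $C$ such that $\Gamma(s,\cS)\leq C\,\Gamma(t,\cS)$ for all finite $\cS$.

For $N\geq2$, all the $N(N-1)/2$ pairs $(k,l)$ with $N\leq k<l<2N$ belong to $\cA$, and on them $s$ takes at most $N$ values. So there is a set $\cS$ of at least $(N-1)/2$ pairs on which $s$ is constant. On this set $t$ is injective, and therefore
\[
(\#\cS)^{1/p}=\Gamma(s,\cS)\leq C\,\Gamma(t,\cS)=C(\#\cS)^{1/q}.
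\]
Letting $N\to\infty$, we get $q\leq p$. In the same way, there are arbitrarily large finite sets $\cS$ on which $t$ is constant and $s$ is injective. For these $(\#\cS)^{1/q}\leq C(\#\cS)^{1/p}$, whence $p\leq q$.
\end{proof}

\begin{remark}
By Theorems~\ref{teoF}, \ref{teoB} and~\ref{teoC}, if $p,q\in(1,\infty)$ and $0<\alpha\neq d/p$, then the multipliers of $B^{p,q}_\alpha$ extend from all sets if and only if $q=p$ or $\alpha>d/p$. Neither argument reaches the case $\alpha=d/p$, $q\neq p$: Lemma~\ref{lemloc} fails there, and $\sigma=0$, so that the decay in Lemma~\ref{lemdens} is lost. We do not know the answer in this case. Nor do we know whether the extension in Theorem~\ref{teoF} can always be given by a bounded linear operator, as it can for subspaces and Lipschitz domains in the Sobolev setting of~\cite{MS}.
\end{remark}

\end{document}
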